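\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\d{\mathrm{d}}
\def\i{\mathrm{i}}
\def\diag{\mathrm{diag}}

\begin{document}

\title{Determination of the fractional cointegration rank\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cointegration rank of $p$ fractionally integrated series of length $n$ when the integration order $d$ of the series, the order $d-\delta$ of the cointegrating errors and the short-run dynamics are all unknown. The method maximizes a two-sample statistic for the comparison of memory parameters, of the type introduced by Lavancier, Philippe and Surgailis (2010), over all pairs of linear combinations of the series. If the short-run spectrum has smoothness $\beta$ at the origin, the smallest gap $\delta$ at which any procedure can find the rank is shown to be of order $(p/n)^{\beta/(2\beta+1)}$, and our estimator attains this order. In particular, for a fixed gap the dimension can be proportional to the sample size. Under a stronger restriction on $p$, the same statistic gives a test of no cointegration with asymptotically exact size. As $p\to\infty$, its null limit is the sum of two independent Tracy--Widom variables.
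\end{abstract}

\section{Introduction}

The analysis of long-run relations usually starts from the cointegration rank, the number of independent linear combinations of a vector series which are less persistent than the series itself (Engle and Granger~(1987), Johansen~(1991)). In a fractional system the $p$ series have an unknown integration order $d$, the cointegrating errors have order $d-\delta$, and the gap $\delta>0$ can be small. Rank procedures which leave the short-run dynamics unspecified were proposed by Robinson and Yajima~(2002), Chen and Hurvich~(2006), Nielsen and Shimotsu~(2007) and Nielsen~(2010); see Hualde and Nielsen~(2022) for a survey. These procedures are justified for fixed $p$ and $\delta$. Chen and Hurvich~(2006, Section~6) point out that lower bounds on $\delta$ are a recurring restriction. Their own rule needs either $\delta>1/2$ or tuning parameters which depend on $\delta$, and their test of no cointegration is conservative.

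Less is known when $p$ grows with the sample size $n$. Zhang et al.~(2019) estimate the rank without a parametric model for integer orders and $p=o(n^{1/2})$; their fractional results are for fixed $p$. For $p$ proportional to $n$, Onatski and Wang~(2018) and Bykhovskaya and Gorin~(2022a, 2022b) study Johansen's statistics in autoregressions with unit roots. There, the short-run coefficient matrices have rank $o(p)$, a restriction which the last authors regard as crucial, and the null law is derived for Gaussian random walks. Recent work on large fractional systems concerns finitely many pervasive factors (Ammon et al.~(2026)), or the bulk spectrum of mixed independent fractional Brownian motions with $p=o(n^{1/2})$ (Abry et al.~(2024)). To our knowledge, the following question is open, even for fixed $p$: for which $n,p,\delta$ can the rank be determined when $d$ and the short-run dynamics are unknown?

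The present paper answers this question up to a constant factor. If the short-run spectrum has smoothness $\beta$ at frequency zero, the boundary is
\begin{equation}\label{rate}
\delta\ \asymp\ (p/n)^{\beta/(2\beta+1)}.
\end{equation}
Above it, we find the rank with an exponentially small probability of error. Below it, no test can tell rank zero from rank one. The innovations need not be Gaussian, the short-run filter can have full rank, and the cointegrating errors can be correlated with the common trends. For a fixed gap, the case of $I(1)$ series with $I(0)$ errors included, we allow $p\le cn$ with a constant $c>0$.

Our starting point is the two-sample test of Lavancier et al.~(2010). They measure the memory of a series by the ratio $V/S$ of its variances at a large and at a smaller scale, and compare two series through the quotient of their ratios plus its reciprocal. Dependence between the series is removed by a long-run regression of one on the other. We take two matrices $S_1,S_2$ which measure the variance in a lower and in a higher frequency band, and maximize over pairs of linear combinations:
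\begin{equation}\label{TT}
T_n\ =\ \max_{b_1,b_2}\Big(\frac{\mathcal V(b_1)}{\mathcal V(b_2)}+\frac{\mathcal V(b_2)}{\mathcal V(b_1)}\Big)\ =\ \frac{\mu_1}{\mu_p}+\frac{\mu_p}{\mu_1},\qquad \mathcal V(b)=\frac{b^*S_1b}{b^*S_2b}.
\end{equation}
Here $\mu_1\ge\dots\ge\mu_p$ are the roots of $\det(S_1-\mu S_2)=0$. The maximizers are orthogonal with respect to $S_2$, so the long-run regression is built into (\ref{TT}). Maximizing over combinations goes back to Roy~(1953). Generalized eigenvalues of two variance matrices were used in fixed dimension by Nielsen~(2010) and Abry et al.~(2019), among others.

The roots, however, do not estimate the memory parameters. Correlation between trends and cointegrating errors displaces them, just as it produces the factor $1/(1-\rho^2)$ in the non-null limit of Lavancier et al.~(2010). We show that the two extreme roots are displaced by reciprocal factors. Their geometric mean therefore always falls in the gap between trends and errors, and the rank is the number of roots below it. Neither $\delta$ nor the correlation has to be estimated.

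We also show that, in the absence of cointegration, the law of $T_n$ is asymptotically free of nuisance parameters. For Gaussian data with $\beta=1$, this gives a consistent test of asymptotically exact size for $p=o(n^{3/5})$. A narrower range is obtained for non-Gaussian data.

Section~\ref{construction} states the assumptions, the boundary (\ref{rate}) and the properties of the test. Section~\ref{linear} checks the assumptions for fractional linear processes and for large autoregressions. Section~\ref{conclusion} summarizes the results and their limitations. All proofs are in the Appendix.

\smallskip

\noindent{\bf Notation.} $M'$ and $M^*$ are the transpose and the conjugate transpose of $M$. Its operator, Frobenius and trace norms are $\|M\|$, $\|M\|_F$ and $\|M\|_1$. Inequalities between Hermitian matrices are understood as inequalities between quadratic forms. We fix $\beta\in(0,2]$, $D>0$, $\kappa\ge2$ and an integer $K\ge2D+3$. Unless stated otherwise, $c,C,c_1,\dots$ are positive constants which depend only on these four numbers. All other elements of the model may vary with $n$.

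\section{Construction of the procedures and their properties}\label{construction}

\subsection{Assumptions and main results}

Differencing lowers all integration orders by the same integer and preserves the cointegrating relations. We therefore let $X(1),\dots,X(n)\in\R^p$, $p\ge2$, denote the data after a fixed number of differences, taken so that all memory parameters lie in $[-D,0]$.

\bigskip

\noindent\underline{\sc Assumption A$(d_1,\dots,d_p)$}\ \ The process $X$ is stationary, with an arbitrary mean and with ${\rm cov}(X(t+h),X(t))=\int_{-\pi}^{\pi}e^{\i h\lambda}f(\lambda)\d\lambda$. For $0<\lambda\le\pi$,
\begin{equation}\label{model}
f(\lambda)=A\Lambda(\lambda)G(\lambda)\Lambda(\lambda)A',\qquad \Lambda(\lambda)=\diag(\lambda^{-d_1},\dots,\lambda^{-d_p}),
\end{equation}
where $0\ge d_1\ge\dots\ge d_p\ge-D$ and $A$ is a real invertible matrix. There are a Hermitian matrix $G_0$ and a number $L\ge1$ such that
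\[
\kappa^{-1}I\le G_0\le\kappa I,\qquad \|G(\lambda)-G_0\|\le L\lambda^\beta .
\]

\medskip

\noindent\underline{\sc Assumption B}\ \ $X(t)-\E X(t)=\sum_{j\in\Z}\Psi_j\xi(t-j)$ for real matrices $\Psi_j$ with $\sum_j\|\Psi_j\|_F^2<\infty$. The coordinates of all the vectors $\xi(t)$ are independent copies of a variable $\xi_0$ with $\E\xi_0=0$, $\E\xi_0^2=1$ and $\E\exp(\xi_0^2/\kappa^2)\le2$.

\bigskip

For $0\le r<p$ and $0<\delta\le D$, let $\mathcal P(r,\delta)$ be the class of processes satisfying both assumptions, with a given $L$ and with
\begin{equation}\label{two}
d_1=\dots=d_{p-r}=d,\qquad d_{p-r+1}=\dots=d_p=d-\delta
\end{equation}
for some $d$. The last $r$ rows of $A^{-1}$ are then cointegrating vectors, and $r$ is the cointegration rank. The class with $r=0$ does not involve $\delta$ and is denoted by $\mathcal P(0)$.

\begin{remark}{\rm
Representation (\ref{model}) is a common-components model of the kind considered by Chen and Hurvich~(2006). No bound is imposed on $A$ or $A^{-1}$, and $G_0$ need not be block diagonal. Every Gaussian process with a spectral density satisfies Assumption~B.}
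\end{remark}

Choose integers $m\ge1$ and $\tau\ge2$ with $8(K+1)\tau m\le n$. We take $\tau=2$ unless the contrary is stated. Put $\omega_k=2\pi(K+1)k/n$ and
\[
z_k=\sum_{t=1}^nh_k(t)X(t),\qquad h_k(t)=\Big(2\pi n\binom{2K}{K}\Big)^{-1/2}\big(1-e^{2\pi\i t/n}\big)^Ke^{-\i t\omega_k}.
\]
The taper is that of Hurvich and Chen~(2000). As in Velasco~(1999), only some of the Fourier frequencies are retained. For $\theta\in[-D,0]$ let
\begin{equation}\label{S}
S_1(\theta)=\frac1m\sum_{k=m}^{2m-1}\Big(\frac km\Big)^{2\theta}z_kz_k^*,\qquad
S_2(\theta)=\frac1m\sum_{k=m}^{2m-1}\Big(\frac km\Big)^{2\theta}z_{\tau k}z_{\tau k}^* .
\end{equation}
Write the roots of $\det(S_1(\theta)-\mu S_2(\theta))=0$ as $\mu_i=\tau^{2x_i(\theta)}$, with $x_1(\theta)\ge\dots\ge x_p(\theta)$. If one of the two matrices is singular, set all $x_i(\theta)=0$. Let $\hat d$ be the point of $[-D,0]$ nearest to $p^{-1}\sum_ix_i(0)$, and define
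\[
x_i=x_i(\hat d),\qquad R_n=x_1-x_p .
\]
The statistic (\ref{TT}) equals $2\cosh(2R_n\log\tau)$, so we work with $R_n$. For a threshold $t>0$, the rank estimator is
\begin{equation}\label{rhat}
\hat r(t)=\begin{cases}0,&R_n\le t,\\ \#\{i:\ x_i<(x_1+x_p)/2\},&R_n>t.\end{cases}
\end{equation}
These statistics do not change when $X$ is multiplied by an invertible matrix.

The population counterparts $\bar x_1(\theta)\ge\dots\ge\bar x_p(\theta)$ of the $x_i(\theta)$ are defined in the same way from the equation
\[
\det\big(M(\theta)-\mu\,\Lambda(\tau)M(\theta)\Lambda(\tau)\big)=0,\qquad
M(\theta)=\frac1m\sum_{k=m}^{2m-1}\Big(\frac km\Big)^{2\theta}\Lambda\Big(\frac km\Big)G_0\Lambda\Big(\frac km\Big).
\]

\begin{proposition}\label{roots}
Let Assumptions A$(d_1,\dots,d_p)$ and B hold, and let $\tau\ge2$.

\smallskip
\noindent(i) If $\ell\ge0$ and $\eta=\sqrt{(p+\ell)/m}+L(\tau m/n)^\beta\le c$, then with probability at least $1-8e^{-\ell}$,
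\[
|x_i(\theta)-\bar x_i(\theta)|\le C\eta/\log\tau\qquad\text{for all $i$ and all $\theta\in[-D,0]$.}
\]

\noindent(ii) For every $\theta$ we have $\bar x_1(\theta)\ge d_1$, $\bar x_p(\theta)\le d_p$ and $\max_i|\bar x_i(\theta)-d_i|\le C/\log\tau$.

\smallskip
\noindent(iii) Assume (\ref{two}). If $r=0$, all $\bar x_i(\theta)$ equal $d$. If $r\ge1$, then
\begin{equation}\label{pair}
\bar x_{p-r}(\theta)\ge d,\qquad \bar x_{p-r+1}(\theta)\le d-\delta,\qquad \frac{\bar x_1(\theta)+\bar x_p(\theta)}2=d-\frac\delta2 .
\end{equation}
\end{proposition}

The last identity in (\ref{pair}) holds whatever the correlation between trends and errors. It leads to our main result, which is stated in terms of
\[
N(\delta)=n\,\delta^{2+1/\beta}L^{-1/\beta}.
\]

\begin{proposition}\label{main}
(i) There exist $c_1,c_2$ with the following property. Let $0<\delta_0\le D$, $p\le c_2N(\delta_0)$ and $m=\lfloor c_1n(\delta_0/L)^{1/\beta}\rfloor$. Then for all $0\le r<p$, all $\delta\in[\delta_0,D]$ and all processes in $\mathcal P(r,\delta)$,
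\[
\P\big(\hat r(\delta_0/2)\ne r\big)\ \le\ 8\exp\{-c_2N(\delta_0)\}.
\]

\noindent(ii) Let $0\le r\le p-2$ and $0<\delta\le D$. Every test $\phi=\phi(X(1),\dots,X(n))\in[0,1]$ satisfies
\[
\sup_{\mathcal P(r,\delta)}\E\phi+\sup_{\mathcal P(r+1,\delta)}\E(1-\phi)\ \ge\ 1-C\Big(\frac{N(\delta)}{p-r-1}\Big)^{1/2}.
\]
This remains true if both classes are restricted to Gaussian processes.
\end{proposition}

Thus, for any prescribed error probability below $1/2$, the smallest gap at which the rank can be determined is of order $L^{1/(2\beta+1)}(p/n)^{\beta/(2\beta+1)}$. The obstruction in (ii) is present for every $r\le p/2$. Equivalently, for a given gap the largest admissible dimension is of order $N(\delta)$.

\begin{remark}{\rm
The number $\delta_0$ is a tuning parameter and can be chosen without knowing the gap. If it is defined by $c_2N(\delta_0)=p+\log n$, the probability of error is at most $8/n$ simultaneously for all $\delta\ge\delta_0$.}
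\end{remark}

For systems with any number of distinct orders, it suffices to move the two bands apart. The following rule does not use the size of the gaps either.

\begin{proposition}\label{several}
Let Assumptions A$(d_1,\dots,d_p)$ and B hold with $L$ fixed, and let $p/n\to0$. Assume that distinct values among the $d_i$ differ by at least a fixed positive number. Take $\tau=\lfloor(n/p)^{1/3}\rfloor$ and $m=\tau p$. Then with probability tending to one,
\[
\{i:\ x_i-x_{i+1}>(\log\tau)^{-1/2}\}\ =\ \{i:\ d_i>d_{i+1}\}.
\]
\end{proposition}

\subsection{Testing procedures}

The threshold in Proposition~\ref{main} can be replaced by a quantile. Let $W_1,W_2$ be independent $p\times p$ complex Wishart matrices with $m$ degrees of freedom and identity covariance. Let $\nu_1\ge\dots\ge\nu_p$ be the roots of $\det(W_1-\nu W_2)=0$, and put
\[
R^\circ=\frac{\log(\nu_1/\nu_p)}{2\log2}.
\]
The upper $\alpha$-quantile of $R^\circ$ is denoted by $t_\alpha(p,m)$. It depends on nothing but $\alpha,p,m$. Also put
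\begin{equation}\label{const}
\gamma=\frac pm,\qquad \rho=\sqrt{\gamma(2-\gamma)},\qquad \sigma=\Big(\frac4{\rho\,m^2(1-\gamma)^2}\Big)^{1/3}.
\end{equation}

\begin{proposition}\label{null}
Consider any sequence of processes in $\mathcal P(0)$. Let $m\to\infty$, $p\le m/2$ and
\begin{equation}\label{under}
L(m/n)^\beta\,m^{1/2}p^{1/6}\to0 .
\end{equation}
Assume either that $X$ is Gaussian, or that $m^2p^{1/3}\le n^{1-a}$ for some fixed $a>0$. Then
\begin{equation}\label{kolm}
\sup_t|\P(R_n\le t)-\P(R^\circ\le t)|\to0 .
\end{equation}
If in addition $p\to\infty$, then
\begin{equation}\label{TW}
\frac2\sigma\Big(R_n\log2-\log\frac{1+\rho}{1-\rho}\Big)\ \rightarrow_{\rm law}\ \chi_1+\chi_2,
\end{equation}
where $\chi_1,\chi_2$ are independent and have the Tracy--Widom law of the unitary ensemble.
\end{proposition}

\noindent{\it Testing the absence of cointegration.} For a fixed $\alpha\in(0,1)$, the hypothesis $r=0$ is rejected if
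\begin{equation}\label{rule}
R_n>t_\alpha(p,m).
\end{equation}
By (\ref{kolm}), the rejection probability tends to $\alpha$ uniformly over $\mathcal P(0)$ (over its Gaussian members, if only the first condition of the proposition is used). This holds for fixed and for growing $p$.

\medskip

\noindent{\it Selecting the rank.} The estimator $\hat r(t_\alpha(p,m))$ returns zero if the test accepts, and counts the roots below the midpoint otherwise. It involves no unspecified constant, and only one test is performed.

\subsection{Behavior of the power function}

\begin{proposition}\label{power}
There exists $C_0$ with the following property. Let Assumptions A$(d_1,\dots,d_p)$ and B hold, and suppose that for some $\ell_n\to\infty$,
\[
d_1-d_p\ \ge\ C_0\Big(\sqrt{(p+\ell_n)/m}+L(m/n)^\beta\Big).
\]
Then $\P(R_n>t_\alpha(p,m))\to1$. If (\ref{two}) holds, then also $\P(\hat r(t_\alpha(p,m))=r)\to1$.
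\end{proposition}

Let $L$ and the gap be fixed, and let $m/p\to\infty$ slowly. For Gaussian data, Propositions~\ref{null} and~\ref{power} apply together whenever $p=o(n^{3\beta/(3\beta+2)})$. For non-Gaussian data we need in addition $p\le n^{b}$ with some $b<3/7$. For fixed $p$ and Gaussian data, a suitable $m$ makes the exact test consistent against any given sequence of gaps with $\delta n^{\beta/(2\beta+1)}\to\infty$.

\section{Application to large linear systems}\label{linear}

Let $\Delta$ be the difference operator, and consider
\begin{equation}\label{lin}
X(t)=\E X(t)+A\,\diag(\Delta^{-d_1},\dots,\Delta^{-d_p})\,U(t),\qquad U(t)=\sum_{j\ge0}\Theta_j\xi(t-j).
\end{equation}
Here $A$ and the $d_i$ are as in Assumption~A, the $\Theta_j$ are real $p\times p$ matrices, and $\xi$ is as in Assumption~B.

\begin{proposition}\label{prop-lin}
Suppose that $\sum_j(1+j)\|\Theta_j\|\le C_1$ and $\|(\sum_j\Theta_j)^{-1}\|\le C_1$. Then (\ref{lin}) satisfies Assumptions A$(d_1,\dots,d_p)$ and B with $\beta=1$, and with $L,\kappa$ depending only on $C_1$, $D$ and the law of $\xi_0$.
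\end{proposition}

For such systems the boundary (\ref{rate}) is $(p/n)^{1/3}$.

\begin{example}{\rm
Let $\Delta Y(t)=\sum_{j=1}^k\Gamma_j\Delta Y(t-j)+\Sigma^{1/2}\xi(t)$, where $\Sigma>0$ is arbitrary, $k$ is fixed, and $\sum_j\|\Sigma^{-1/2}\Gamma_j\Sigma^{1/2}\|$ is at most a constant smaller than one. By the Neumann series, the stationary solution $X=\Delta Y$ satisfies the conditions of Proposition~\ref{prop-lin} with $A=\Sigma^{1/2}$ and all $d_i=0$. The matrices $\Gamma_j$ may have full rank. For Gaussian errors and $p=o(n^{3/5})$, the test (\ref{rule}) has asymptotic size $\alpha$ with a suitable $m$.}
\end{example}

\begin{example}{\rm
Split $U=(U_1',U_2')'$ into blocks of sizes $p-r$ and $r$, and consider the triangular system
\[
\Delta Y_1(t)=U_1(t),\qquad Y_2(t)=BY_1(t)+U_2(t),
\]
with an arbitrary matrix $B$. Then $X=\Delta Y$ has the form (\ref{lin}) with $d=0$ and $\delta=1$. Under the conditions of Proposition~\ref{prop-lin} there is $c>0$ such that, for all $p\le cn$, the estimator (\ref{rhat}) finds $r$ with probability at least $1-8e^{-cn}$.}
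\end{example}

\section{Concluding remarks}\label{conclusion}

Maximizing a two-sample comparison of memory over linear combinations gives a rank estimator for fractionally cointegrated systems. It works down to a gap of order $(p/n)^{\beta/(2\beta+1)}$, which no procedure can improve. The same statistic yields a test of no cointegration whose critical values depend only on the dimension and the bandwidth.

The optimal rate is established for the two-order model (\ref{two}). With more orders, we prove consistency of the rank determination only for fixed gaps. The choice of $m$ uses the smoothness parameters $\beta$ and $L$. Exact size is proved in a smaller range of $p$ than consistency, and in a smaller range than the one available for Gaussian random walks in Bykhovskaya and Gorin~(2022a). The constants, including the order $K$ of the taper, have not been optimized, and finite-sample performance is not studied here.

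\section{Appendix. Proofs and auxiliary results}

Subsection~\ref{aux1} treats the tapered Fourier transforms and Subsection~\ref{aux2} the law of $R^\circ$. The propositions are proved in Subsection~\ref{proofs}. Since our statistics are invariant, we take $A=I$ when studying them.

\subsection{Tapered Fourier transforms}\label{aux1}

Let $\mathcal I$ be the union of the two disjoint bands $\{k:m\le k<2m\}$ and $\{\tau k:m\le k<2m\}$. Put
\[
\zeta_k=G_0^{-1/2}\Lambda(\omega_k)^{-1}z_k\quad(k\in\mathcal I),\qquad \varepsilon=\frac1m+L\Big(\frac{\tau m}n\Big)^\beta .
\]
Let $Z\in\R^{4mp}$ collect the real and imaginary parts of all $\sqrt2\,\zeta_k$, and let $\Gamma$ be its covariance matrix. We enumerate the scalar innovations of Assumption~B as $\xi_1,\xi_2,\dots$

\begin{lemma}\label{cov}
Let Assumptions A and B hold and let $\varepsilon\le1$. Then $Z=\sum_iT_i\xi_i$ for nonrandom vectors $T_i$, and
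\[
\|\Gamma-I\|\le C\varepsilon,\qquad \sup_i|T_i|^2\le Cm/n .
\]
\end{lemma}

\noindent{\bf Proof.} The vector $h_k$ is a combination of the exponentials $e^{-2\pi\i tj/n}$ with $(K+1)k-K\le j\le(K+1)k$. These sets of indices are disjoint and lie in $[1,n/4]$. Hence $\sum_th_k(t)=0$, so that $\E Z=0$ and $Z$ is linear in the $\xi_i$. For the same reason, $H_k(\lambda)=\sum_th_k(t)e^{\i t\lambda}$ satisfies
\begin{equation}\label{orth}
\int_{-\pi}^\pi H_k(\lambda)\overline{H_l(\lambda)}\,\d\lambda={\bf 1}_{\{k=l\}},\qquad \int_{-\pi}^\pi H_k(\lambda)H_l(-\lambda)\,\d\lambda=0 .
\end{equation}
With $w(u)=e^{\i u}/(1-e^{\i u})$, summation of geometric series gives
\[
|H_k(\omega_k+u)|\le Cn^{-1/2}\Big|\sum_{j=0}^K(-1)^j\binom Kjw(u+2\pi j/n)\Big|.
\]
The sum is a $K$th difference, and $|w^{(K)}(u)|\le C|u|^{-K-1}$ for $0<|u|\le3\pi/2$. It is therefore at most $Cn^{-K}|u|^{-K-1}$ for $4\pi K/n\le|u|\le\pi$. Also $|H_k|\le Cn^{1/2}$ everywhere. As $H_k$ is periodic and $0<\omega_k\le\pi/2$, we obtain
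\begin{equation}\label{decay}
|H_k(\lambda)|\le Cn^{1/2}(1+v)^{-K-1},\qquad v=n|\lambda-\omega_k|,\quad|\lambda|\le\pi .
\end{equation}

Put $F_k(\lambda)=\Lambda(\omega_k)^{-1}f(\lambda)\Lambda(\omega_k)^{-1}=\Pi G(\lambda)\Pi$, where $\Pi=\Lambda(|\lambda|/\omega_k)$ and $G(-\lambda)=\overline{G(\lambda)}$. We claim that
\begin{equation}\label{point}
\|F_k(\lambda)-G_0\|\le C\varepsilon(1+v)^{2D+2}.
\end{equation}
Note that $n\omega_k\ge2m$ and $L\omega_k^\beta\le C\varepsilon$. If $v\le m$, then $|\lambda/\omega_k-1|\le v/(2m)\le1/2$. In this case $\|\Pi-I\|\le Cv/m$, and the left side of (\ref{point}) is at most $Cv/m+CL\omega_k^\beta$. If $v>m$, we use $|\lambda|\le\omega_k(1+v)$, which gives $\|\Pi\|\le(1+v)^D$ and $\|G(\lambda)\|\le\kappa v/m+L\omega_k^\beta(1+v)^2$. This proves (\ref{point}).

Let $k\le l$, so that $\|\Lambda(k/l)\|\le1$. By (\ref{orth}),
\[
\E\zeta_k\zeta_l^*-{\bf 1}_{\{k=l\}}I=G_0^{-1/2}\Big(\int_{-\pi}^\pi H_k\overline{H_l}\,(F_k-G_0)\,\d\lambda\Big)\Lambda(k/l)G_0^{-1/2}.
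\]
By (\ref{decay}), (\ref{point}) and $K\ge2D+3$, the norm of this matrix is at most
\[
C\varepsilon\int_\R\frac{n\,\d\lambda}{(1+n|\lambda-\omega_k|)^2(1+n|\lambda-\omega_l|)^2}\ \le\ \frac{C\varepsilon}{(1+|k-l|)^2}.
\]
The same bound holds for $\E\zeta_k\zeta_l'$, where $\overline{H_l(\lambda)}$ is replaced by $H_l(-\lambda)$ and $\omega_l$ by $-\omega_l$. The case $k>l$ follows by transposition. Summing the norms of the blocks along rows and columns, we see that the stacked vector $\zeta$ satisfies $\|\E\zeta\zeta^*-I\|+\|\E\zeta\zeta'\|\le C\varepsilon$. Since $2\E({\rm Re}\,b^*\zeta)^2=b^*(\E\zeta\zeta^*)b+{\rm Re}\,b^*(\E\zeta\zeta')\bar b$ for every $b$, the bound on $\Gamma$ follows.

Finally, let $\hat\Psi(\lambda)=\sum_j\Psi_je^{-\i j\lambda}$, so that $2\pi f=\hat\Psi\hat\Psi^*$. The coefficient of $\xi(s)$ in $\Lambda(\omega_k)^{-1}z_k$ is
\[
\frac1{2\pi}\int_{-\pi}^\pi H_k(\lambda)e^{-\i s\lambda}\Lambda(\omega_k)^{-1}\hat\Psi(\lambda)\,\d\lambda .
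\]
Its norm is at most $C\int|H_k|\,\|F_k\|^{1/2}\d\lambda\le Cn^{-1/2}$. Summing the squares over the $2m$ values of $k$ gives the bound on $T_i$. \hfill$\Box$

\medskip

We shall use two standard facts about nets. The unit sphere of $\C^p$ has a $1/4$-net with at most $9^{2p}$ points. The norm of a matrix is at most twice the maximum over such nets of the real part of its bilinear form, or of the modulus of its quadratic form if it is Hermitian.

\begin{lemma}\label{conc}
Under the conditions of Lemma~\ref{cov}, let $k$ run over one of the two bands. Let $w_k\in[-1,1]$ and let $B_k$ be $p\times p$ matrices with $\|B_k\|\le1$, all nonrandom. For $\ell\ge0$, with probability at least $1-2e^{-\ell}$,
\[
\Big\|\frac1m\sum_kw_kB_k(\zeta_k\zeta_k^*-I)B_k^*\Big\|\le C\Big(\sqrt{\frac{p+\ell}m}+\frac{p+\ell}m+\varepsilon\Big).
\]
For independent standard complex normal vectors $\zeta_k$, the same holds with $\varepsilon=0$.
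\end{lemma}

\noindent{\bf Proof.} Fix a unit vector $b$. The real and imaginary parts of the $m$ variables $b^*B_k\zeta_k$ are linear in $\xi=(\xi_i)$, and by Lemma~\ref{cov} their covariance matrix has norm at most $C$. Hence $\sum_kw_k|b^*B_k\zeta_k|^2=\xi'Q\xi$, where $Q$ has rank at most $2m$ and $\|Q\|\le C$. The Hanson--Wright inequality (Rudelson and Vershynin~(2013)), which extends to infinite sequences by truncation, states that
\[
\P(|\xi'Q\xi-\E\xi'Q\xi|>y)\le2\exp\{-c\min(y^2/\|Q\|_F^2,\ y/\|Q\|)\}.
\]
Here $\|Q\|_F^2\le Cm$. By Lemma~\ref{cov}, $\E\xi'Q\xi$ differs from $\sum_kw_k|B_k^*b|^2$ by at most $Cm\varepsilon$. It remains to take $y=C(\sqrt{m(p+\ell)}+p+\ell)$ and a union bound over a net. \hfill$\Box$

\subsection{The range of the Jacobi ensemble}\label{aux2}

\begin{lemma}\label{jacobi}
Let $m\to\infty$ and $2\le p\le m/2$. If $p$ is fixed, $m^{1/2}R^\circ$ converges to a continuous law. If $p\to\infty$, then (\ref{TW}) holds with $R^\circ$ in place of $R_n$.
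\end{lemma}

\noindent{\bf Proof.} For fixed $p$, the matrices $m^{1/2}(W_j/m-I)$ converge in law to two independent matrices of the Gaussian unitary ensemble. So the $m^{1/2}\log\nu_i$ converge jointly to the eigenvalues of their difference, and these have a joint density.

Let $p\to\infty$. The points $u_i=(\nu_i-1)/(\nu_i+1)\in(-1,1)$ form the Jacobi ensemble with density proportional to $\prod_i(1-u_i^2)^{m-p}\prod_{i<j}(u_i-u_j)^2$. The soft edge theorem of Holcomb and Moreno Flores~(2012) applies whenever $p\to\infty$ and $\liminf m/p>1$; see also Johnstone~(2008) for $m\asymp p$. For our parameters it states that
\[
(u_1-\rho)/s\ \rightarrow_{\rm law}\ \chi_1,\qquad s^3=(1-\gamma)^4/(2\rho m^2).
\]
By symmetry, the same is true of $-u_p$. We have $\log\nu_i=\log\frac{1+u_i}{1-u_i}$, $\rho\le\sqrt3/2$ and $2s/(1-\rho^2)=\sigma$. By the delta method, it remains to show that the two limits are independent. The argument is similar to that of Bornemann~(2010) for the Gaussian ensemble.

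Fix $y_+,y_-\in\R$, and let $J_+=(\rho+sy_+,1)$ and $J_-=(-1,-\rho-sy_-)$. Since $s/\rho\asymp p^{-2/3}$, these intervals are eventually at distance at least $\rho$. Let $\psi_j$ be the orthonormal polynomials for the weight $(1-u^2)^{m-p}$, multiplied by the square root of the weight. They satisfy
\[
u\psi_j=b_{j+1}\psi_{j+1}+b_j\psi_{j-1},\qquad b_j^2=\frac{j(j+2m-2p)}{4(j+m-p)^2-1}.
\]
For each fixed integer $l$ we have $2b_{p+l}/\rho\to1$. Iterating the recurrence shows that, for $j\in\{p-1,p\}$, the moments of $u/\rho$ under the density $\psi_j^2$ converge to those of the arcsine law on $[-1,1]$. This law has no atoms, so
\begin{equation}\label{mass}
e_p:=\max_{j\in\{p-1,p\}}\int_{J_+\cup J_-}\psi_j^2\,\d u\ \to\ 0 .
\end{equation}

Let $P_\pm:\R^p\to L^2(J_\pm)$ be the contractions which send the basis vectors to $\psi_0,\dots,\psi_{p-1}$, and put $M_\pm=P_\pm^*P_\pm$. Then $0\le M_++M_-\le I$. By Andr\'eief's identity, the probability that $J_\pm$ contains no point is $\det(I-M_\pm)$, and the probability that neither interval does is $\det(I-M_+-M_-)$. The determinant is $1$-Lipschitz for the trace norm on the convex set of contractions, because the adjugate of a contraction is a contraction. Therefore
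\[
|\det(I-M_+-M_-)-\det(I-M_+)\det(I-M_-)|\le\|M_+M_-\|_1\le\|P_+P_-^*\|_1 .
\]
By the Christoffel--Darboux formula, $P_+P_-^*$ has the kernel
\[
b_p\big(\psi_p(u)\psi_{p-1}(v)-\psi_{p-1}(u)\psi_p(v)\big)\int_0^\infty e^{-t(u-v)}\d t,\qquad u\in J_+,\ v\in J_- .
\]
For each $t$ this is a sum of two kernels of rank one, each of norm at most $b_pe_pe^{-t\rho}$. Hence $\|P_+P_-^*\|_1\le2b_pe_p/\rho$, which tends to zero by (\ref{mass}). \hfill$\Box$

\subsection{Proofs of the propositions}\label{proofs}

The following consequence of the min--max principle is used repeatedly. If each of two positive definite matrices is changed by a factor in $[1-e,1+e]$ as a quadratic form, with $e\le1/2$, then the logarithm of each ordered root changes by at most $4e$.

\medskip

\noindent{\bf Proof of Proposition \ref{roots}.} (i) Put $B_k=\Lambda(k/m)G_0^{1/2}$ and
\[
\tilde S_1(\theta)=\frac1m\sum_{k=m}^{2m-1}\Big(\frac km\Big)^{2\theta}B_k\zeta_k\zeta_k^*B_k^*.
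\]
Define $\tilde S_2(\theta)$ in the same way with $\zeta_{\tau k}$ in place of $\zeta_k$. Since $\Lambda(\omega_{\tau k})=\Lambda(\omega_m)\Lambda(\tau)\Lambda(k/m)$, the numbers $\tau^{2x_i(\theta)}$ are the roots of $\det(\tilde S_1(\theta)-\mu\Lambda(\tau)\tilde S_2(\theta)\Lambda(\tau))=0$. Moreover, $\|B_k\|\le C$ and $cI\le M(\theta)\le CI$. Expand
\begin{equation}\label{series}
\Big(\frac km\Big)^{2\theta}=\sum_{l\ge0}\frac{(2\theta\log2)^l}{l!}\,v_k^l,\qquad v_k=\log_2\frac km\in[0,1).
\end{equation}
Apply Lemma~\ref{conc} to both bands and to each $l$, with weights $v_k^l$ and with $\ell+l$ in place of $\ell$. As $\varepsilon\le\eta\le1$, the bound for the $l$th term is at most $C(1+l)\eta$. The exceptional events have total probability at most $4\sum_le^{-\ell-l}\le8e^{-\ell}$. Outside them, summation over $l$ gives $\|\tilde S_j(\theta)-M(\theta)\|\le C\eta$ for $j=1,2$ and all $\theta$. This implies (i).

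\smallskip

(ii) Write $M=M(\theta)$. The Rayleigh quotient $b^*Mb/(b^*\Lambda(\tau)M\Lambda(\tau)b)$ equals $\tau^{2d_i}$ at the $i$th coordinate vector, which gives the first two inequalities. It lies within constant factors of $|b|^2/|\Lambda(\tau)b|^2$, whose min--max values are the $\tau^{2d_i}$. This gives the third.

\smallskip

(iii) The quotient equals $\tau^{2d}$ on the span of the first $p-r$ coordinate vectors, and $\tau^{2(d-\delta)}$ on the span of the last $r$. This settles the case $r=0$ and, by the min--max principle, the two inequalities in (\ref{pair}).

For the identity, put $s=\tau^{\delta}$ and $\mu=\tau^{2d-\delta}\nu$, and partition $M$ into blocks of sizes $p-r$ and $r$. Then
\[
M-\mu\Lambda(\tau)M\Lambda(\tau)=\begin{pmatrix}(1-\nu/s)M_{11}&(1-\nu)M_{12}\\ (1-\nu)M_{21}&(1-\nu s)M_{22}\end{pmatrix}.
\]
Let $\varrho=\|M_{11}^{-1/2}M_{12}M_{22}^{-1/2}\|<1$. We normalize the diagonal blocks and take the singular value decomposition of the off-diagonal block. It follows that, for $\nu>0$, the matrix is positive semidefinite if and only if $\nu\le1/s$ and $(1-\nu/s)(1-\nu s)\ge\varrho^2(1-\nu)^2$. It is negative semidefinite if and only if $\nu\ge s$ and the same inequality holds. After division by $\nu$, this inequality reads
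\[
\nu+\frac1\nu\ \ge\ \frac{s+s^{-1}-2\varrho^2}{1-\varrho^2}.
\]
The two sets of values of $\nu$ are thus exchanged by $\nu\mapsto1/\nu$. The supremum of the first set is the smallest root, and the infimum of the second is the largest. Their product is one, which means that $\bar x_1(\theta)+\bar x_p(\theta)=2d-\delta$. \hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{main}.} (i) Let $N=N(\delta_0)$ and $\ell=c_2N$. If $c_1$ is small, then $16(K+1)m\le n$. If $c_2\le c_1/D^2$, then $c_1N/\delta_0^2\ge1$ and so $m\ge c_1N/(2\delta_0^2)$. Therefore
\[
\eta\le\big((4c_2/c_1)^{1/2}+(2c_1)^\beta\big)\delta_0 .
\]
Choose first $c_1$ and then $c_2$ sufficiently small. Proposition~\ref{roots}~(i) then shows that, with probability at least $1-8e^{-\ell}$,
\begin{equation}\label{quarter}
\max_i|x_i-\bar x_i(\hat d)|<\delta_0/4 .
\end{equation}
Assume (\ref{quarter}) and apply Proposition~\ref{roots}~(iii). If $r=0$, then $R_n<\delta_0/2$. If $r\ge1$, then $R_n>\delta-\delta_0/2\ge\delta_0/2$ and
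\[
x_{p-r+1}<d-\frac\delta2-\frac{\delta_0}4<\frac{x_1+x_p}2<d-\frac\delta2+\frac{\delta_0}4<x_{p-r}.
\]
In both cases $\hat r(\delta_0/2)=r$.

\smallskip

(ii) We combine a truncated power law, as in Giraitis et al.~(1997), with a uniformly distributed direction, as in Onatski et al.~(2013). Put $q=p-r$ and
\[
\lambda_0=\Big(\frac{2\delta}{\beta L}\Big)^{1/\beta},\qquad g(\lambda)=\min\big(1,(|\lambda|/\lambda_0)^{2\delta}\big).
\]
For a unit vector $v\in\R^q$, let $\P_0$ and $\P_v$ be the laws of the centered Gaussian processes with spectral densities
\[
\frac1{2\pi}\diag\big(I_q,\ |\lambda|^{2\delta}I_r\big)\qquad\text{and}\qquad\frac1{2\pi}\diag\big(I_q+(g(\lambda)-1)vv',\ |\lambda|^{2\delta}I_r\big).
\]
The first belongs to $\mathcal P(r,\delta)$. For the second, write $g(\lambda)=\lambda_0^{-2\delta}\lambda^{2\delta}\tilde g(\lambda)$ with $\tilde g(\lambda)=\min(1,(\lambda_0/\lambda)^{2\delta})$. Then
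\[
|\tilde g(\lambda)-1|\le2\delta\log_+(\lambda/\lambda_0)\le(2\delta/\beta)(\lambda/\lambda_0)^\beta=L\lambda^\beta .
\]
Absorbing a rotation and the constant factors into $A$, we see that $\P_v\in\mathcal P(r+1,\delta)$, with $G_0=I$.

The last $r$ coordinates are independent of the others and have the same law in all cases, so they can be discarded. The remaining observations have covariance $I$ under $\P_0$ and $I+Q_v$ under $\P_v$. Here $Q_v=vv'\otimes H$, and $H$ is the $n\times n$ Toeplitz matrix with entries $(2\pi)^{-1}\int e^{\i(t-t')\lambda}(g(\lambda)-1)\d\lambda$. Its eigenvalues $\eta_j$ lie in $(-1,0]$. By Parseval's identity and $1-u^{2\delta}\le2\delta\log(1/u)$,
\[
s:=\sum_j\eta_j^2\le\frac n{2\pi}\int_{-\pi}^\pi(g-1)^2\d\lambda\le\frac{8n\lambda_0\delta^2}\pi\le CN(\delta).
\]
Let $\mathcal L_v$ be the likelihood ratio of $\P_v$ to $\P_0$. A Gaussian integration gives
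\[
\E_0\mathcal L_v\mathcal L_w=\det(I-Q_vQ_w)^{-1/2}=\prod_j\big(1-(v'w)^2\eta_j^2\big)^{-1/2}\le\big(1-(v'w)^2\big)^{-s/2},
\]
where we used $(1-x)^y\le1-xy$ for $x,y\in[0,1]$.

Let $v,w$ be independent and uniform on the sphere, and put $b=(q-1)/2\ge1/2$. Then $Y=1-(v'w)^2$ has the Beta$(b,1/2)$ law. The inequalities $x(x+1/2)^{-1/2}\le\Gamma(x+1/2)/\Gamma(x)\le x^{1/2}$ for the gamma function yield
\[
\E Y^{-b/2}=\frac{\Gamma(b/2)\Gamma(b+1/2)}{\Gamma(b/2+1/2)\Gamma(b)}\le\Big(\frac{2(b+1)}b\Big)^{1/2}\le\sqrt6 .
\]
If $s\le b$, Jensen's inequality shows that the $\chi^2$ divergence of the uniform mixture of the $\P_v$ from $\P_0$ is at most $6^{s/(2b)}-1\le2s/b$. Their total variation distance is then at most $(s/b)^{1/2}$, a bound which is trivial if $s>b$. The sum of the two error probabilities of any test is at least one minus this distance. \hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{several}.} Take $\ell=\tau^{1/2}p$. Then $\tau m/n\to0$, $\ell\to\infty$ and $\eta\to0$. By Proposition~\ref{roots}~(i) and (ii), $\max_i|x_i-d_i|\le C/\log\tau$ with probability tending to one. The threshold $(\log\tau)^{-1/2}$ tends to zero and is of larger order than this error. \hfill$\Box$

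\medskip

\noindent{\bf Proof of Proposition \ref{null}.} Put $\tilde\varepsilon=\varepsilon$ in the Gaussian case and $\tilde\varepsilon=\varepsilon+(m/n)^{1/2}n^{a/4}$ otherwise. In this proof the constants may also depend on $a$. The assumptions imply
\begin{equation}\label{small}
\tilde\varepsilon=o(m^{-1/2}p^{-1/6}).
\end{equation}

{\it Step 1: coupling.} We construct independent standard complex normal vectors $g_k$, $k\in\mathcal I$, such that the $p\times2m$ matrix $\mathcal E$ with columns $\zeta_k-g_k$ satisfies
\begin{equation}\label{couple}
\|\mathcal E\|=O_p(\tilde\varepsilon\sqrt m).
\end{equation}
The $g_k$ are obtained from a standard normal vector $Z^\circ\in\R^{4mp}$ in the same way as the $\zeta_k$ from $Z$. Suppose that there is a random variable $V$ with $\E V\le C\tilde\varepsilon^2$ such that, for all unit vectors $b$ and all $x,y>0$,
\begin{equation}\label{subg}
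\P\big(|b'(Z-Z^\circ)|>x,\ V\le y\big)\le2e^{-x^2/(2y)}.
\end{equation}
A union bound over nets of $\C^p$ and $\C^{2m}$ then gives $\P(\|\mathcal E\|>C\sqrt{my},\ V\le y)\le2e^{-m}$, and (\ref{couple}) follows. In the Gaussian case take $Z^\circ=\Gamma^{-1/2}Z$ and $V=\|\Gamma^{1/2}-I\|^2$, and use Lemma~\ref{cov}.

In the general case we use a martingale embedding, following Eldan et al.~(2020). By Skorokhod's theorem (Hall and Heyde~(1980, Theorem~A.1)), we may assume that $\xi_i=\mathcal B_i(\vartheta_i)$. Here the pairs $(\mathcal B_i,\vartheta_i)$ of a Brownian motion and a stopping time are independent and identically distributed, $\E\vartheta_i=1$, and $\E\vartheta_i^l\le C_l\E\xi_0^{2l}$ for every $l\ge1$. The continuous martingale $\sum_iT_i\mathcal B_i(t\wedge\vartheta_i)$ is bounded in $L^2$ and has quadratic variation $\int_0^tQ(s)\d s$, where
\[
Q(s)=\sum_i{\bf 1}_{\{\vartheta_i>s\}}T_iT_i' .
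\]
Hence $Z=\int_0^\infty Q(s)^{1/2}\d\mathcal W(s)$ for a standard Brownian motion $\mathcal W$ in $\R^{4mp}$, defined on an extension of the probability space. Put $F(s)=\P(\vartheta_1>s)$ and
\[
Z^\circ=\int_0^\infty F(s)^{1/2}\d\mathcal W(s),\qquad V=\int_0^\infty\|Q(s)^{1/2}-F(s)^{1/2}I\|^2\d s .
\]
Since $\int F=1$, the vector $Z^\circ$ is standard normal. The quadratic variation of the stochastic integral $b'(Z-Z^\circ)$ is at most $V$, so (\ref{subg}) is the exponential martingale inequality.

To bound $\E V$, fix $s$ and let $\Xi=\|Q(s)-F(s)\Gamma\|$. The matrix Bernstein inequality (Tropp~(2012)) states that independent centered symmetric $k\times k$ matrices with $\|Y_i\|\le u$ and $\|\sum_i\E Y_i^2\|\le w$ satisfy
\[
\P\Big(\Big\|\sum_iY_i\Big\|\ge x\Big)\le2k\exp\{-x^2/(2w+2ux/3)\}.
\]
By Lemma~\ref{cov} it applies with $u=Cm/n$, $w=CF(s)m/n$ and $k=4mp\le n^2$. It gives
\[
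\E\,\Xi^2\le C(F(s)u_n+u_n^2),\qquad u_n=(m/n)\log n .
\]
For positive semidefinite $P_1,P_2$, the quantity $\|P_1^{1/2}-P_2^{1/2}\|^2$ is bounded both by $\|P_1-P_2\|$ and by $\|P_1-P_2\|^2/\lambda_{\min}(P_2)$. We use the first bound if $F(s)\le u_n$ and the second otherwise. In both cases
\[
\E\|Q(s)^{1/2}-(F(s)\Gamma)^{1/2}\|^2\le Cu_n .
\]
The left side is also at most $\E\,\Xi\le\E\,{\rm tr}\,Q(s)+F(s)\|\Gamma\|\le Cn^2F(s)$. We use the bound $Cu_n$ for $s\le n^{a/4}$. For $s>n^{a/4}$ we use the last bound and $F(s)\le C_ls^{-l}$ with $l$ large. Together with $\|\Gamma^{1/2}-I\|\le C\varepsilon$, this gives
\[
\E V\le C(n^{a/4}u_n+n^{-1}+\varepsilon^2)\le C\tilde\varepsilon^2 .
\]

{\it Step 2: replacing the data by Gaussian vectors.} Let $w_k(\theta)=(k/m)^{2(\theta-d)}\in[4^{-D},4^D]$ and
\[
W_1(\theta)=\frac1m\sum_{k=m}^{2m-1}w_k(\theta)g_kg_k^*,\qquad W_2(\theta)=\frac1m\sum_{k=m}^{2m-1}w_k(\theta)g_{2k}g_{2k}^* .
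\]
Write the ordered roots of this pair as $4^{x_i^\circ(\theta)-d}$. The matrices $mW_j(d)$ are independent Wishart matrices, so $x_1^\circ(d)-x_p^\circ(d)$ has the law of $R^\circ$, and we identify the two. Since all $d_i$ equal $d$, replacing $g_k$ by $\zeta_k$ turns $x_i^\circ(\theta)$ into $x_i(\theta)$.

For $p=\lfloor m/2\rfloor$, the extreme eigenvalues of $W_j(d)$ converge to $(1\pm2^{-1/2})^2$ (Bai and Silverstein~(2010, Theorem~5.11)). Smaller values of $p$ are covered by interlacing. Thus, with probability tending to one, $cI\le W_j(\theta)\le CI$ for all $\theta$. By (\ref{couple}), the replacement changes $W_j(\theta)$ by $O_p(\tilde\varepsilon)$ in norm, uniformly in $\theta$. Consequently
\begin{equation}\label{step2}
\sup_\theta\max_i|x_i(\theta)-x_i^\circ(\theta)|=O_p(\tilde\varepsilon).
\end{equation}

{\it Step 3: the error of $\hat d$.} We have
\[
\frac1p\sum_ix_i^\circ(0)-d=\frac{\log\det W_1(0)-\log\det W_2(0)}{2p\log2},
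\]
and the two logarithms are independent and identically distributed. The $p$ rows of the matrix with columns $w_k(0)^{1/2}g_k$ are independent. Given all rows but one, $\det W_1(0)$ is proportional to the squared distance from this row to the span of the others. This squared distance has the form $\sum_{l=1}^{m-p+1}\lambda_le_l$, with $\lambda_l\in[4^{-D},4^D]$ and independent standard exponential variables $e_l$. Let $Y$ be this sum divided by its mean. As $m-p\ge m/2$, we have $\E(Y-1)^4\le Cm^{-2}$ and $\E Y^{-2}\le C$. Hence
\[
\E\log^2Y\le\E[(Y-1)^2/Y]\le C/m .
\]
The Efron--Stein inequality now gives ${\rm var}(\log\det W_1(0))\le Cp/m$. With (\ref{step2}), and since $d\in[-D,0]$, we obtain
\begin{equation}\label{step3}
\hat d-d=O_p\big(\tilde\varepsilon+(mp)^{-1/2}\big).
\end{equation}

{\it Step 4: the effect of the weights.} Let $\bar w(\theta)$ be the average of the $w_k(\theta)$, and let $\bar v_l$ be the average of the $v_k^l$ in (\ref{series}). Then
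\[
W_1(\theta)-\bar w(\theta)W_1(d)=\sum_{l\ge1}\frac{(2(\theta-d)\log2)^l}{l!}\cdot\frac1m\sum_k(v_k^l-\bar v_l)(g_kg_k^*-I).
\]
By Lemma~\ref{conc} with $\varepsilon=0$, each of the inner averages has expected norm at most $C\sqrt{p/m}$. The left side is therefore $|\theta-d|\,O_p(\sqrt{p/m})$, uniformly in $\theta$. The same holds for $W_2$, and the common factor $\bar w(\theta)$ does not affect the roots. By (\ref{step3}) and $1/m\le\tilde\varepsilon$, we get $\max_i|x_i^\circ(\hat d)-x_i^\circ(d)|=O_p(\tilde\varepsilon)$. Together with (\ref{step2}), this proves
\[
R_n=R^\circ+O_p(\tilde\varepsilon).
\]

Since $\sigma\asymp m^{-1/2}p^{-1/6}$, relation (\ref{TW}) follows from (\ref{small}) and Lemma~\ref{jacobi}. Every subsequence contains a further one along which $p$ is constant or tends to infinity. Along it, $R_n$ and $R^\circ$ converge to the same continuous law after the same normalization. P\'olya's theorem gives (\ref{kolm}). \hfill$\Box$

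\medskip

\noindent{\bf Proof of Proposition \ref{power}.} Put $\delta=d_1-d_p\le D$ and take $C_0$ large. By Proposition~\ref{roots}~(i), relation (\ref{quarter}) holds with $\delta_0=\delta$ with probability at least $1-8e^{-\ell_n}$. By Proposition~\ref{roots}~(ii), we then have $R_n>\delta/2$. On the other hand, Lemma~\ref{conc} with $\varepsilon=0$ shows that $R^\circ\le C\sqrt{(p+\ell_n)/m}\le\delta/2$ with probability at least $1-4e^{-\ell_n}$. So $t_\alpha(p,m)\le\delta/2$ for large $n$, and the test rejects. Under (\ref{two}), the number of roots below the midpoint equals $r$, as in the proof of Proposition~\ref{main}~(i). \hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{prop-lin}.} The process (\ref{lin}) is linear in $\xi$ with a bounded transfer function, so Assumption~B holds. Its spectral density has the form (\ref{model}) with $2\pi G=\Upsilon\Upsilon^*$, where
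\[
\Upsilon(\lambda)=\diag\Big(\big((1-e^{-\i\lambda})/\lambda\big)^{-d_j},\ j=1,\dots,p\Big)\sum_{l\ge0}\Theta_le^{-\i l\lambda}.
\]
The function $(1-e^{-\i\lambda})/\lambda$ is smooth on $[0,\pi]$, with modulus in $[2/\pi,1]$ and argument in $[0,\pi/2]$. Hence the diagonal factor is bounded and Lipschitz, uniformly in $d_j\in[-D,0]$, and it is unitary at $\lambda=0$. The second factor has norm and Lipschitz constant at most $C_1$, and its inverse at $\lambda=0$ has norm at most $C_1$. Assumption~A follows with $G_0=G(0+)$ and $\beta=1$. \hfill$\Box$

\section*{References}

\begin{description}
\itemsep -.04cm

\item Abry, P., Didier, G., Li, H., 2019. Two-step wavelet-based estimation for Gaussian mixed fractional processes. Statistical Inference for Stochastic Processes 22, 157--185.

\item Abry, P., Didier, G., Orejola, O., Wendt, H., 2024. On the empirical spectral distribution of large wavelet random matrices based on mixed-Gaussian fractional measurements in moderately high dimensions. arXiv:2401.02815.

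\item Ammon, D., Hartl, T., Tschernig, R., 2026. Estimation and model selection in factor models with long memory. arXiv:2611.22289.

\item Bai, Z., Silverstein, J.W., 2010. Spectral Analysis of Large Dimensional Random Matrices, 2nd ed. Springer, New York.

\item Bornemann, F., 2010. Asymptotic independence of the extreme eigenvalues of Gaussian unitary ensemble. Journal of Mathematical Physics 51, 023514.

\item Bykhovskaya, A., Gorin, V., 2022a. Cointegration in large VARs. Annals of Statistics 50, 1593--1617.

\item Bykhovskaya, A., Gorin, V., 2022b. Asymptotics of cointegration tests for high-dimensional VAR($k$). arXiv:2202.07150.

\item Chen, W.W., Hurvich, C.M., 2006. Semiparametric estimation of fractional cointegrating subspaces. Annals of Statistics 34, 2939--2979.

\item Eldan, R., Mikulincer, D., Zhai, A., 2020. The CLT in high dimensions: quantitative bounds via martingale embedding. Annals of Probability 48, 2494--2524.

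\item Engle, R.F., Granger, C.W.J., 1987. Co-integration and error correction: representation, estimation, and testing. Econometrica 55, 251--276.

\item Giraitis, L., Robinson, P.M., Samarov, A., 1997. Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence. Journal of Time Series Analysis 18, 49--60.

\item Hall, P., Heyde, C.C., 1980. Martingale Limit Theory and Its Application. Academic Press, New York.

\item Holcomb, D., Moreno Flores, G.R., 2012. Edge scaling of the $\beta$-Jacobi ensemble. Journal of Statistical Physics 149, 1136--1160.

\item Hualde, J., Nielsen, M.\O., 2022. Fractional integration and cointegration. arXiv:2211.10235.

\item Hurvich, C.M., Chen, W.W., 2000. An efficient taper for potentially overdifferenced long-memory time series. Journal of Time Series Analysis 21, 155--180.

\item Johansen, S., 1991. Estimation and hypothesis testing of cointegration vectors in Gaussian vector autoregressive models. Econometrica 59, 1551--1580.

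\item Johnstone, I.M., 2008. Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy--Widom limits and rates of convergence. Annals of Statistics 36, 2638--2716.

\item Lavancier, F., Philippe, A., Surgailis, D., 2010. A two-sample test for comparison of long memory parameters. Journal of Multivariate Analysis 101, 2118--2130.

\item Nielsen, M.\O., 2010. Nonparametric cointegration analysis of fractional systems with unknown integration orders. Journal of Econometrics 155, 170--187.

\item Nielsen, M.\O., Shimotsu, K., 2007. Determining the cointegrating rank in nonstationary fractional systems by the exact local Whittle approach. Journal of Econometrics 141, 574--596.

\item Onatski, A., Moreira, M.J., Hallin, M., 2013. Asymptotic power of sphericity tests for high-dimensional data. Annals of Statistics 41, 1204--1231.

\item Onatski, A., Wang, C., 2018. Alternative asymptotics for cointegration tests in large VARs. Econometrica 86, 1465--1478.

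\item Robinson, P.M., Yajima, Y., 2002. Determination of cointegrating rank in fractional systems. Journal of Econometrics 106, 217--241.

\item Roy, S.N., 1953. On a heuristic method of test construction and its use in multivariate analysis. Annals of Mathematical Statistics 24, 220--238.

\item Rudelson, M., Vershynin, R., 2013. Hanson--Wright inequality and sub-Gaussian concentration. Electronic Communications in Probability 18, no.~82.

\item Tropp, J.A., 2012. User-friendly tail bounds for sums of random matrices. Foundations of Computational Mathematics 12, 389--434.

\item Velasco, C., 1999. Gaussian semiparametric estimation of non-stationary time series. Journal of Time Series Analysis 20, 87--127.

\item Zhang, R., Robinson, P., Yao, Q., 2019. Identifying cointegration by eigenanalysis. Journal of the American Statistical Association 114, 916--927.

\end{description}

\end{document}
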